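\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{example*}{Example}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ML}{ML}

\begin{document}

\title[A divisibility argument for Danielewski varieties]
{A divisibility argument for additive group actions on Danielewski varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R10, 14R20}

\begin{abstract}
Two affine varieties with isomorphic cylinders need not be isomorphic.
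Dubouloz obtained infinite families of examples in every dimension at least
two by computing the Makar-Limanov invariant of the hypersurfaces
$x_1^{m_1}\cdots x_n^{m_n}z=Q(x_1,\ldots,x_n,y)$. We give a short,
self-contained proof of his theorem. All additive group actions are determined
by taking leading terms in $y$ and differentiating a single relation. The
cylinders are identified by two changes of variables.
\end{abstract}

\maketitle

\section*{Introduction}

The Cancellation Problem is the question whether a variety $X$ can be
recovered from its cylinder $X\times\mathbb{A}^1$. Hochster \cite{Ho72} gave a
negative answer over the real numbers. Over the complex numbers, Iitaka and
Fujita \cite{IF77} gave a positive one for nonsingular varieties of nonnegative
logarithmic Kodaira dimension. Without this hypothesis cancellation already
fails for surfaces, as Danielewski \cite{Dan89} discovered.

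\begin{example*}
The complex surfaces $xz=y^2-1$ and $x^2z=y^2-1$ are principal
$\mathbb{C}_+$-bundles over the same nonseparated curve, and their fiber
product over this curve is a cylinder over each of them. The surfaces
themselves can be told apart by their topology at infinity
\cite{Dan89,Fie94}, or by their additive group actions \cite{ML01}.
\end{example*}

Dubouloz \cite{Dub07} carried this example over to all higher dimensions. He
considered the hypersurfaces $X_{[m],Q}\subset\mathbb{A}^{n+2}$ defined by
\[
x_1^{m_1}\cdots x_n^{m_n}z=Q(x_1,\ldots,x_n,y),
\]
where $Q$ is monic of degree $r\geq2$ in $y$, and computed their
Makar-Limanov invariant, the ring of functions fixed by every additive group
action. The purpose of this note is to give a simpler proof of this result and
of its application to cancellation. We work over any field $k$ of
characteristic zero. For $k=\mathbb{C}$, the following two statements contain
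the main theorems of \cite{Dub07}.

\begin{thm*}
If $m_1,\ldots,m_n\geq2$, then the locally nilpotent derivations of the
coordinate ring of $X_{[m],Q}$ are exactly the derivations
\[
h\cdot\Bigl(x_1^{m_1}\cdots x_n^{m_n}\frac{\partial}{\partial y}
+\frac{\partial Q}{\partial y}\frac{\partial}{\partial z}\Bigr),
\qquad h\in k[x_1,\ldots,x_n].
\]
In particular, the Makar-Limanov invariant of $X_{[m],Q}$ is
$k[x_1,\ldots,x_n]$.
\end{thm*}

\begin{thm*}
Let $Q=\prod_{j=1}^r(y-\lambda_j)$, where $r\geq2$ and the $\lambda_j\in k$ are
distinct. Then the cylinders $X_{[m],Q}\times\mathbb{A}^1$,
$[m]\in\mathbb{Z}_{\geq1}^n$, are all isomorphic. If $m_1,\ldots,m_n\geq2$,
then $X_{[m],Q}\simeq X_{[m'],Q}$ only when $[m']$ is a permutation of $[m]$.
\end{thm*}

The difficulty lies in the first theorem. The proof in \cite{Dub07}
degenerates $X_{[m],Q}$ by means of rationally independent real weights,
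chosen anew for each function under study. It locates the kernel of the
degenerate derivation by counting transcendence degrees and excluding actions
on certain plane curves, and then returns to $X_{[m],Q}$ through local slices.
Gaifullin \cite{Gai21} described all the derivations as above. For
$Q\in k[y]$ he also gave another computation of the invariant, which rests on
torus gradings and on the rigidity of the curves $x^m=Q(y)$. Ghosh and Gupta
\cite{GG23} extended Dubouloz's results to arbitrary characteristic.

The proof below uses one grading, the degree in $y$, and one fact about
locally nilpotent derivations, the additivity of their degree functions. The
leading terms satisfy the relation $y^r=x_1^{m_1}\cdots x_n^{m_n}w$. For the
leading part $E$ of a locally nilpotent derivation, this relation shows that
$y$ divides $Ex_i$ and that $x_i$ divides $Ey$, which forces $Ex_i=0$. No
transcendence degrees, local slices or results on curves are needed, and there
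is neither an induction on $n$ nor a division into cases.

The tools have earlier sources. Passing to leading parts is the method of
Makar-Limanov and Kaliman \cite{ML96,KML97}. The closest precedent is the work
of Alhajjar \cite{Alh15}, who uses the same filtration to recover the case
$n=1$. The principle of mutual divisibility is standard \cite{Fre17}. Degrees
modulo an exponent are exploited by Freudenburg and Moser-Jauslin
\cite{FMJ13}, and Rassolov \cite{Ras25} derives mutual divisibility from two
such cyclic gradings for homogeneous derivations of trinomial algebras. Our
contribution is the combination in \S\ref{sub:main}, where the second
divisibility is obtained for all the $x_i$ at once by differentiating the
relation, so that no further grading is required.

The note has two sections. In the first we describe the coordinate rings,
identify the cylinders, and deduce the counter-examples from the
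classification of derivations. The second proves this classification
(Theorem \ref{thm:main}), using only Lemma \ref{lem:basis} from the first.

\section{Danielewski varieties}

\begin{notation}
We fix $n\geq1$, and put $R=k[x_1,\ldots,x_n]$ and $K=k(x_1,\ldots,x_n)$.
The words \emph{degree}, \emph{homogeneous} and \emph{leading term}, applied to
elements of $K[y]$, always refer to the variable $y$. All derivations are
$k$-linear, and $Q_y$ stands for $\partial Q/\partial y$.
\end{notation}

\begin{defn}
Let $[m]=(m_1,\ldots,m_n)\in\mathbb{Z}_{\geq1}^n$, and let $Q\in R[y]$ be monic
of degree $r\geq2$. The \emph{Danielewski variety} $X_{[m],Q}$ is the spectrum
of
\[
B=R[y,z]/(fz-Q),\qquad\text{where } f=x_1^{m_1}\cdots x_n^{m_n}.
\]
We say that $Q$ is \emph{separable along the coordinate hyperplanes} if
$x_i$, $Q$ and $Q_y$ generate the unit ideal of $R[y]$ for each $i$.
\end{defn}

Here we follow the terminology of \cite{Gai21}. In \cite{Dub07} the name
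Danielewski variety is reserved for the total spaces of certain principal
bundles, among them the following.

\begin{example}\label{exa:sigma}
Let $Q=\prod_{j=1}^r(y-\sigma_j)$, where
$\sigma_j\in\lambda_j+x_1\cdots x_nR$ and the $\lambda_j\in k$ are distinct.
Modulo any $x_i$, the polynomial $Q$ becomes $\prod_j(y-\lambda_j)$, so it is
separable along the coordinate hyperplanes. This gives the varieties denoted
by $X_{[m],\sigma}$ in \cite{Dub07}.
\end{example}

\begin{para}
Since $Q-fz$ is monic in $y$, the monomials $y^sz^q$ with $0\leq s<r$ and
$q\geq0$ form a basis of $B$ over $R$. The substitution $z=Q/f$ sends them to
elements of $K[y]$ of pairwise distinct degrees $qr+s$. It therefore embeds
$B$ in $K[y]$, and from now on we write
\[
B=R[y,Q/f]\subset K[y],\qquad w=y^r/f,\qquad
\delta=f\,\frac{\partial}{\partial y}.
\]
Thus $w$ is the leading term of $z$, and $\delta$ is a derivation of $K[y]$
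with $\delta x_i=0$, $\delta y=f$ and $\delta z=Q_y$. It preserves $B$ and
lowers degrees, so it is locally nilpotent on $B$, as is $h\delta$ for every
$h\in R$.
\end{para}

\begin{lem}\label{lem:basis}
With this notation, the following hold.

(1) For $q\geq0$ and $0\leq s<r$, the leading terms of the elements of $B$ of
degree $qr+s$ are the nonzero elements of $Ry^sw^q$.

(2) The kernel of $\delta$ on $B$ is $R$, and $\delta(B)\cap K=fR$.

(3) If $h\in K$ and $h\delta(B)\subset B$, then $h\in R$.
\end{lem}

\begin{proof}
Assertion (1) is read off the basis. The basis also shows that the elements of
$B$ of degree at most $0$ form $R$, and that those of degree at most $1$ form
$R+Ry$. This gives (2). In (3), if $h\neq0$ then $h\delta z=hQ_y$ is an element
of $B$ with leading term $rhy^{r-1}$, so $h\in R$ by (1).
\end{proof}

We first compare the cylinders. The next proof is Danielewski's fiber product
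written in coordinates. Other algebraic versions of that construction appear in
\cite{Cra06,MJP20,GG23,GP26}.

\begin{prop}\label{pro:cylinder}
If $Q$ is separable along the coordinate hyperplanes, then the varieties
$X_{[m],Q}\times\mathbb{A}^1$, $[m]\in\mathbb{Z}_{\geq1}^n$, are all
isomorphic.
\end{prop}

\begin{proof}
It is enough to treat the effect of raising one exponent $m_i$ by one, that
is, to compare $B$ with $B'=R[y,v]/(x_ifv-Q)$. Write
$Q(y+ft)=Q+fQ_yt+f^2T$ with $T\in R[y,t]$. The triangular $R$-automorphism
\[
t\mapsto t,\qquad y\mapsto y+ft,\qquad v\mapsto v+(f/x_i)T
\]
of $R[t,y,v]$ sends $x_ifv-Q$ to $f\cdot(x_iv-Q_yt)-Q$. Hence
\[
B'[t]\simeq B[v,t]/(x_iv-Q_yt-z).
\]
In $B$ we have $Q=fz\in x_iB$, so the hypothesis provides $a,b\in B$ with
$ax_i+bQ_y=1$. The linear forms $u=x_iv-Q_yt$ and $u'=bv+at$ have determinant
$1$. Thus $B[v,t]=B[u,u']$, and $B'[t]\simeq B[u,u']/(u-z)\simeq B[u']$.
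\end{proof}

The varieties themselves are distinguished by the ideal $fR$, which turns out
to be intrinsic. For surfaces this idea goes back to \cite{ML01}.

\begin{thm}\label{thm:noniso}
Let $[m]\in\mathbb{Z}_{>1}^n$ and $[m']\in\mathbb{Z}_{\geq1}^n$, and let
$Q,Q'\in R[y]$ be monic of degree at least $2$. If
$X_{[m],Q}\simeq X_{[m'],Q'}$, then $[m']$ is a permutation of $[m]$.
\end{thm}

\begin{proof}
Identify both coordinate rings with $B$, and mark with a prime the objects
attached to the second presentation. By Theorem \ref{thm:main} below,
$\delta'=h\delta$ with $h\in R\setminus\{0\}$. Taking kernels gives $R'=R$,
whence $K'=K$. Since $h^{-1}\delta'$ preserves $B$, Lemma \ref{lem:basis}(3)
for the second presentation gives $h^{-1}\in R$. So $h\in k^*$ and
$\delta'(B)=\delta(B)$. By Lemma \ref{lem:basis}(2),
\[
(x'_1)^{m'_1}\cdots(x'_n)^{m'_n}R=x_1^{m_1}\cdots x_n^{m_n}R.
\]
The $x_i$ are pairwise nonassociate primes of $R$, and so are the $x'_i$. The
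assertion follows by unique factorization.
\end{proof}

Proposition \ref{pro:cylinder} and Theorem \ref{thm:noniso} apply to every $Q$
of Example \ref{exa:sigma}. In particular they prove the second theorem of the
introduction, and they have the following consequence.

\begin{cor}
In each dimension $n+1\geq2$ there are infinitely many pairwise nonisomorphic
nonsingular affine varieties whose cylinders are isomorphic.
\end{cor}

\begin{proof}
Fix $Q$ as in Example \ref{exa:sigma} and take $[m]=(d,\ldots,d)$, $d\geq1$.
These varieties are nonsingular because $f$ and $Q_y$ have no common zero on
them.
\end{proof}

We also recover the uniqueness of the principal bundle structure, which is
established in \cite{Dub07} for the varieties $X_{[m],\sigma}$.

\begin{prop}
Let $k=\mathbb{C}$ and $[m]\in\mathbb{Z}_{>1}^n$. Any two structures of
principal $\mathbb{C}_+$-bundle $X_{[m],Q}\to Z$ and $X_{[m],Q}\to Z'$ over
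schemes differ by an isomorphism $Z\simeq Z'$ and an automorphism of
$\mathbb{C}_+$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}, each of the two actions is generated by a
derivation $h\delta$ with $h\in R$, and so it fixes every point at which $h$
vanishes. The actions are free, and the projection
$X_{[m],Q}\to\mathbb{C}^n$ is surjective because $Q$ is monic. Hence
$h\in\mathbb{C}^*$, and the two actions agree after rescaling $\mathbb{C}_+$.
Both bundle maps are then categorical quotients of the same action.
\end{proof}

\section{Additive group actions on Danielewski varieties}

\subsection{The degree function of a locally nilpotent derivation}

\begin{para}
A derivation $E$ of a $k$-domain $A$ is \emph{locally nilpotent} if each
element of $A$ is killed by some power of $E$. Through $E\mapsto\exp(tE)$,
these derivations correspond to the additive group actions on the spectrum $X$
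of $A$. The intersection of their kernels is the \emph{Makar-Limanov
invariant} $\ML(X)$. Given such an $E$ and a nonzero $a\in A$, we let $\nu(a)$
be the largest integer $j\geq0$ with $E^ja\neq0$.
\end{para}

\begin{lem}\label{lem:nu}
Let $a,b\in A$ be nonzero.

(1) We have $\nu(ab)=\nu(a)+\nu(b)$.

(2) If $Eb\neq0$ and $a$ divides $Eb$ in $A$, then $\nu(a)<\nu(b)$.
\end{lem}

\begin{proof}
Put $i=\nu(a)$ and $j=\nu(b)$. The Leibniz rule gives
$E^{i+j}(ab)=\binom{i+j}{i}E^ia\,E^jb$, which is nonzero and killed by $E$.
This proves (1). In (2), it follows that $\nu(a)\leq\nu(Eb)=\nu(b)-1$.
\end{proof}

\subsection{Passing to leading terms}

\begin{para}\label{txt:leading}
By Lemma \ref{lem:basis}(1), the leading terms of the elements of $B$ span the
graded subring
\[
A=R[y,w]=\bigoplus_{q\geq0,\ 0\leq s<r}Ry^sw^q\subset K[y],
\qquad\text{in which } y^r=fw.
\]
Thus, for $q\geq0$ and $0\leq s<r$,
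\begin{equation}\label{eq:div}
\text{every homogeneous element of $A$ of degree $qr+s$ is divisible in $A$
by $y^sw^q$.}
\end{equation}

Let $D$ be a nonzero locally nilpotent derivation of $B$. It extends to the
localization $K[y]$ of $B$ as
\[
D=\sum_{i=1}^n(Dx_i)\frac{\partial}{\partial x_i}
+(Dy)\frac{\partial}{\partial y}.
\]
Expanding the coefficients in powers of $y$ writes $D$ as a finite sum
$\sum_{d\geq-1}D_d$ of derivations of $K[y]$, where $D_d$ shifts degrees by
$d$. We let $e$ be the largest index with $D_e\neq0$, and call $E=D_e$ the
\emph{leading part} of $D$.
\end{para}

\begin{lem}\label{lem:leading}
The leading part $E$ preserves $A$ and is locally nilpotent on $A$.
\end{lem}

\begin{proof}
A nonzero homogeneous $a\in A$, of degree $j$ say, is the leading term of some
$b\in B$. For every $l\geq1$,
\[
D^lb=E^la+(\text{terms of degree less than } j+le).
\]
For $l=1$ this shows that $Ea$ is zero or the leading term of $Db\in B$, so
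that $Ea\in A$. For large $l$ it shows that $E^la=0$.
\end{proof}

\subsection{The Makar-Limanov invariant of the varieties $X_{[m],Q}$}
\label{sub:main}

\begin{thm}\label{thm:main}
Let $[m]\in\mathbb{Z}_{>1}^n$, and let $Q\in R[y]$ be monic of degree
$r\geq2$. Then every locally nilpotent derivation of $B$ has the form
$h\delta$ with $h\in R$. Consequently $\ML(X_{[m],Q})=k[x_1,\ldots,x_n]$.
\end{thm}

\begin{proof}
Let $D\neq0$ be such a derivation. Take $E$ and $e$ as in \ref{txt:leading},
and let $\nu$ be the degree function of $E$ on $A$, which is defined by Lemma
\ref{lem:leading}. We show that $e=-1$. Divisibility is understood in $A$.
From $y^r=fw$ and Lemma \ref{lem:nu}(1) we get
\begin{equation}\label{eq:nu}
r\,\nu(y)=\nu(w)+\sum_{i=1}^n m_i\,\nu(x_i).
\end{equation}
If $Ey$ were zero, then all the $Ex_i$ would be zero by \eqref{eq:nu}, whereas
$E\neq0$. So $Ey\neq0$, and $y$ does not divide $Ey$ by Lemma
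\ref{lem:nu}(2). As $Ey$ is homogeneous of degree $e+1$, it follows from
\eqref{eq:div} that
\[
e+1=qr\qquad\text{for some } q\geq0.
\]

Each of $Ex_1,\ldots,Ex_n,Ew$ is therefore zero or homogeneous of degree
congruent to $-1$ modulo $r$. By \eqref{eq:div}, each is divisible by
$y^{r-1}$. Now apply $E$ to the relation $y^r=fw$:
\[
r\,y^{r-1}Ey=f\,Ew+w\sum_{j=1}^n\frac{\partial f}{\partial x_j}\,Ex_j.
\]
Fix $i$. Since $m_i\geq2$, the variable $x_i$ divides $f$ and all its partial
derivatives, so the right-hand side lies in $x_iy^{r-1}A$. Hence $x_i$ divides
$Ey$, and $\nu(x_i)<\nu(y)$. On the other hand $y$ divides $Ex_i$, because
$r\geq2$. By Lemma \ref{lem:nu}(2), this is possible only if $Ex_i=0$.

Equation \eqref{eq:nu} now gives $\nu(w)=r\nu(y)\geq\nu(y)$, so $w$ does not
divide $Ey$. But $w^q$ does, by \eqref{eq:div}. Thus $q=0$ and $e=-1$.

This means that $Dx_i=0$ for all $i$ and that $Dy\in K$. So $D=h\delta$ with
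$h=(Dy)/f\in K$, and $h\in R$ by Lemma \ref{lem:basis}(3). Finally
$\Ker D=R$ by Lemma \ref{lem:basis}(2). This holds for every nonzero locally
nilpotent $D$, and $\delta$ is one, so $\ML(X_{[m],Q})=R$.
\end{proof}

\begin{rem}
The proof never uses that $f$ is a monomial, apart from the form of
\eqref{eq:nu}. It applies to any nonzero $f\in R$ divisible by
$(x_1\cdots x_n)^2$, with $\nu(f)$ in place of $\sum m_i\nu(x_i)$. The
assumption on the exponents cannot be dropped: if $m_1=1$ and $Q\in k[y]$,
then exchanging $x_1$ and $z$ turns $\delta$ into a locally nilpotent
derivation which does not kill $x_1$.
\end{rem}

\end{document}
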